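\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\ws}{\omega^\ast}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\dom}{\operatorname{dom}}

\newtheoremstyle{numberfirst}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
  {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{ (#3)}}
\theoremstyle{numberfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\title{Reversible filters by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A filter on $\omega$ determines a countable space with one non-isolated point, and is called reversible if all continuous self-bijections of that space are homeomorphisms. Dow and Hern\'andez-Guti\'errez proved that every extremally disconnected continuous image of $\ws$ embeds in $\ws$ as a weak $P$-set whose filter of neighborhoods is reversible. We give a short, self-contained proof in which their transfinite diagonalization against the permutations of $\omega$ is replaced by a count in the intervals $[n!,(n+1)!)$. The proof gives more: no two points of the weak $P$-set are isomorphic ultrafilters.
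\end{abstract}

\maketitle

\section{Introduction}

Following Rajagopalan and Wilansky \cite{RW}, call a space reversible when each continuous bijection from the space to itself has a continuous inverse. A free filter $\filt$ on $\omega$ determines two spaces. One is $\xi(\filt)=\omega\cup\{\filt\}$, in which the natural numbers are isolated and the neighborhoods of the remaining point are the sets $A\cup\{\filt\}$ with $A\in\filt$. The other is the closed set $K_\filt\subset\ws=\beta\omega\setminus\omega$ of ultrafilters that extend $\filt$. The filter is called reversible when $\xi(\filt)$ is.

Dow and Hern\'andez-Guti\'errez \cite{DH} asked which spaces occur as $K_\filt$ for a reversible $\filt$. They were particularly interested in the case where $K_\filt$ is a weak $P$-set, that is, where it misses the closure of every countable subset of $\ws\setminus K_\filt$. We give new proofs of the following two of their results. The second, their main theorem, is our goal; the first is a by-product.

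\begin{itemize}
\item Every non-empty closed subspace of $\ws$ is homeomorphic to $K_\filt$ for some reversible $\filt$. (\cite[Theorem 3.2]{DH}; Theorem \ref{closed} below)
\item If $X$ is a compact, extremally disconnected continuous image of $\ws$, then for some reversible $\filt$ the set $K_\filt$ is a weak $P$-set of $\ws$ homeomorphic to $X$. (\cite[Theorem 4.4]{DH}; Theorem \ref{main} below)
\end{itemize}

The proof of the main theorem in \cite{DH}, the only earlier one we know of, rests on two lemmas from \cite{Dow}: one supplies a map of $\ws$ onto $X\times(\cont+1)^\cont$, and the other produces $\cont$-OK sets. It then interleaves three kinds of tasks in a recursion of length $\cont$, to obtain a weak $P$-set, an irreducible map and reversibility. Most of the work goes into the third kind, where the permutations of $\omega$ are defeated one at a time.

Our point is that this work can be omitted. A count yields a single closed set $R\subset\ws$, independent of $X$, and a map of $R$ onto $\ws$ that takes equal values at isomorphic ultrafilters (Lemma \ref{count}). Any closed subset of $R$ on which this map is one-to-one has a reversible filter. The usual construction of a weak $P$-set copy of $X$, started from $R$ instead of $\ws$, produces such a subset with no additional steps.

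That construction is not new. It is Kunen's method \cite{Kunen}, with Simon's explicit independent linked family (see \cite{vMhandbook} or \cite{BV}). Van Mill \cite{vM16} adapted the method to irreducible maps and to a prescribed starting filter; see also \cite{Dow} and \cite{DvM}. We prove the version we need in full, arranged so that one kind of task gives both the weak $P$-set and irreducibility. Rapidly growing intervals are also a familiar device, for instance in the study of density ideals \cite{Farah}. What we add is Lemma \ref{count} and its use for reversibility. We do not revisit the results of \cite{DH} on non-reversible filters or on Martin's axiom.

\section{Preliminaries and a sufficient condition}

Spaces are Hausdorff, and filters are proper and contain the cofinite sets. The clopen subsets of $\ws$ are the sets $A^\ast=\{p\in\ws:A\in p\}$ with $A\subset\omega$. Each non-empty closed $K\subset\ws$ equals $K_\filt$ for exactly one filter, namely $\filt=\bigcap K$.

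A finite-to-one function $h:\omega\to\omega$ induces the continuous map $h^\ast:\ws\to\ws$ given by $h^\ast(p)=\{A:h^{-1}[A]\in p\}$, and $h^\ast[A^\ast]=h[A]^\ast$ for all $A\subset\omega$. Ultrafilters $p$ and $q$ are \emph{isomorphic} if $q=f^\ast(p)$ for some permutation $f$ of $\omega$.

We need two standard facts about surjections.

\begin{lemma}\label{compact}
Let $\varphi:\ws\to X$ be continuous and let $\mathcal{K}$ be a family of closed subsets of $\ws$. If $\varphi$ maps every finite intersection of members of $\mathcal{K}$ onto $X$, then it maps $\bigcap\mathcal{K}$ onto $X$.
\end{lemma}
\begin{proof}
For each $x\in X$, the family $\mathcal{K}\cup\{\varphi^{-1}(x)\}$ of compact sets has the finite intersection property.
\end{proof}

A space is extremally disconnected (ED) if disjoint open sets have disjoint closures. A continuous surjection $\varphi:K\to X$ is \emph{irreducible} if it maps no proper closed subset of $K$ onto $X$.

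\begin{lemma}[Gleason \cite{Gleason}]\label{gleason}
An irreducible map $\varphi$ from a closed set $K\subset\ws$ onto an ED space $X$ is a homeomorphism.
\end{lemma}
\begin{proof}
Given two points of $K$, separate them by a clopen partition $K=K_0\cup K_1$. The open sets $U_j=X\setminus\varphi[K_{1-j}]$, $j<2$, are disjoint. The closed set $K_{1-j}\cup\varphi^{-1}[\overline{U_j}]$ maps onto $X$, so it equals $K$, and hence $\varphi[K_j]\subset\overline{U_j}$. Since $\overline{U_0}\cap\overline{U_1}=\emptyset$, the two points have different images. So $\varphi$ is a continuous bijection of compact spaces.
\end{proof}

Reversibility will always come from the next observation, which is a special case of the characterization in \cite[Lemma 2.3]{DH}.

\begin{lemma}\label{types}
If no two distinct points of $K_\filt$ are isomorphic, then $\filt$ is reversible.
\end{lemma}
\begin{proof}
A continuous bijection of $\xi(\filt)$ cannot send the non-isolated point to an isolated one, so it restricts to a permutation $f$ of $\omega$. Continuity says that $f^{-1}[A]\in\filt$ for all $A\in\filt$. Thus for $p\in K_\filt$ we have $f^\ast(p)\in K_\filt$, and therefore $f^\ast(p)=p$. Now if $A\in\filt$, then $f[A]\in f^\ast(p)=p$ for every $p\in K_\filt$, so $f[A]\in\filt$. Hence the bijection is open.
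\end{proof}

\section{First results from counting}

\begin{lemma}\label{count}
There are a finite-to-one function $\pi:\omega\to\omega$ and a closed set $R\subset\ws$ such that
\begin{itemize}
\item[(a)] $\pi^\ast[R]=\ws$, and
\item[(b)] $\pi^\ast(p)=\pi^\ast(q)$ whenever $p,q\in R$ are isomorphic.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\pi(0)=0$, and for $n\geq1$ let $\pi$ take the value $n$ on $I_n=[n!,(n+1)!)$. With $f$ ranging over the permutations of $\omega$, put
$$
S_f=\{m<\omega:\pi(f(m))\geq\pi(m)\}\qquad\text{and}\qquad R=\bigcap_f S_f^\ast .
$$

If $m\in I_n\setminus S_f$, then $f(m)<n!$. As $f$ is one-to-one, $S_f$ omits at most $n!$ of the $n\cdot n!$ points of $I_n$. Consequently, an intersection $S$ of $j$ sets of the form $S_f$ meets $I_n$ for all $n>j$, and so $\pi^\ast[S^\ast]=\pi[S]^\ast=\ws$. Lemma \ref{compact} gives (a).

If $p$ and $q=f^\ast(p)$ belong to $R$, then $S_f\in p$ and $S_{f^{-1}}\in q$, so $S_f\cap f^{-1}[S_{f^{-1}}]\in p$. Each $m$ in this set satisfies $\pi(m)\leq\pi(f(m))\leq\pi(m)$. Thus $\pi\circ f$ and $\pi$ agree on a member of $p$, which gives (b).
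\end{proof}

Fix $\pi$ and $R$ for the rest of the paper.

\begin{propo}\label{section}
Suppose that $K_\filt\subset R$ and that $\pi^\ast$ is one-to-one on $K_\filt$. Then no two distinct points of $K_\filt$ are isomorphic, and every filter $\mathcal{G}\supset\filt$, including $\filt$ itself, is reversible.
\end{propo}
\begin{proof}
The first assertion is immediate from Lemma \ref{count}(b). The second follows from it by Lemma \ref{types}, because $K_{\mathcal{G}}\subset K_\filt$.
\end{proof}

This already gives \cite[Theorem 3.2]{DH}, whose original proof uses infinitely many pairwise non-isomorphic weak $P$-points. The result is not needed in the next section.

\begin{thm}\label{closed}
There is a filter $\filt_0$, all of whose extensions are reversible, such that $K_{\filt_0}$ is a nowhere dense copy of $\ws$. In particular, every non-empty closed subspace of $\ws$ is homeomorphic to $K_\filt$ for some reversible $\filt\supset\filt_0$.
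\end{thm}
\begin{proof}
Partition $\omega$ into infinite sets $A_n$, $n<\omega$, and choose $p_n\in R$ with $A_n\in\pi^\ast(p_n)$. Let $e:\beta\omega\to R$ be the continuous extension of $n\mapsto p_n$. If $B\in u\in\beta\omega$, then $\bigcup_{n\in B}A_n\in\pi^\ast(e(u))$, so $\pi^\ast\circ e$ is one-to-one. Hence $e[\ws]$ is a copy of $\ws$ on which $\pi^\ast$ is one-to-one. It is nowhere dense, since it is disjoint from $\{p_n:n<\omega\}$ and lies in the closure of that set. Apply Proposition \ref{section} to $\filt_0=\bigcap e[\ws]$.
\end{proof}

\section{Embedding as weak $P$-sets inside $R$}

Throughout this section, $X$ is a continuous image of $\ws$. Let $\Sigma$ be the set of functions $\sigma$ whose domain is a finite subset of the Cantor set $2^\omega$ and whose values are finite subsets of $2^\omega$. The next lemma is obtained by pulling Simon's family back along $\pi$; the sets $V_r$ in it are Kunen's.

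\begin{lemma}\label{matrix}
There are a continuous map $\varphi:\ws\to X$ that factors through $\pi^\ast$, and clopen sets $E(i,s)\subset\ws$ for $i\in2^\omega$ and finite $s\subset2^\omega$, with the following properties.
\begin{itemize}
\item[(a)] For $\sigma\in\Sigma$ let $E_\sigma=\bigcap\{E(i,\sigma(i)):i\in\dom\sigma\}$, where $E_\emptyset=\ws$. Then $\varphi[R\cap E_\sigma]=X$.
\item[(b)] For each $i\in2^\omega$ and each closed $G_\delta$-set $Z\subset\ws$ there are clopen sets $V_r\subset\ws$, $r\in2^\omega$, such that $Z\cap E(i,s)\subset V_r$ whenever $r\in s$, and each point of $\ws\setminus Z$ lies in $V_r$ for only finitely many $r$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $2^k$ for the set of binary sequences of length $k$. Let $\pair{\ell(n),g_n}$, $n<\omega$, list without repetition all pairs $\pair{k,g}$ with $k<\omega$ and $g:2^k\to\mathcal{P}(2^k)$. The function $\ell$ is finite-to-one. Take a continuous surjection $\psi:\ws\to X$ and put $\varphi=\psi\circ\ell^\ast\circ\pi^\ast$. For $i,r\in2^\omega$ and $m<\omega$, write
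$$
r^{(m)}=r{\restriction}\ell(\pi(m))\qquad\text{and}\qquad G_i(m)=g_{\pi(m)}(i^{(m)}),
$$
and define
$$
E(i,s)=\bigl\{m<\omega: G_i(m)=\{r^{(m)}:r\in s\}\bigr\}^\ast .
$$

(a) We have $E_\sigma=(\pi^\ast)^{-1}[B^\ast]$, where
$$
B=\bigl\{n<\omega: g_n(i{\restriction}\ell(n))=\{r{\restriction}\ell(n):r\in\sigma(i)\}\text{ for all }i\in\dom\sigma\bigr\}.
$$
For all large $k$ the sequences $i{\restriction}k$, $i\in\dom\sigma$, are distinct, so the values of a function $g:2^k\to\mathcal{P}(2^k)$ at these sequences can be prescribed freely. Hence $\ell[B]$ is cofinite. By Lemma \ref{count}(a), $\pi^\ast[R\cap E_\sigma]=B^\ast$, and therefore $\varphi[R\cap E_\sigma]=\psi[\ell[B]^\ast]=X$.

(b) Write $Z=\bigcap_{n<\omega}C_n^\ast$ with $\omega\supset C_0\supset C_1\supset\cdots$, and let $V_r=W_r^\ast$, where
$$
W_r=\{m<\omega: r^{(m)}\in G_i(m)\text{ and }m\in C_{|G_i(m)|}\}.
$$
If $m\in C_{|s|}$ and $G_i(m)=\{r^{(m)}:r\in s\}$, then $|G_i(m)|\leq|s|$, so $m\in W_r$ for every $r\in s$. This shows that $Z\cap E(i,s)\subset V_r$ for $r\in s$.

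Now let $r_0,\dots,r_n\in2^\omega$ be distinct. Since $\ell\circ\pi$ is finite-to-one, $r_0^{(m)},\dots,r_n^{(m)}$ are distinct for all but finitely many $m$. If such an $m$ belongs to $W_{r_0}\cap\dots\cap W_{r_n}$, then $|G_i(m)|>n$, and so $m\in C_n$. Thus $V_{r_0}\cap\dots\cap V_{r_n}\subset C_n^\ast$. A point outside $Z$ is outside some $C_n^\ast$, and then it lies in $V_r$ for at most $n$ values of $r$.
\end{proof}

We can now prove the main theorem. Permutations play no part in the recursion.

\begin{thm}\label{main}
Suppose that the compact ED space $X$ is a continuous image of $\ws$. Then there is a reversible filter $\filt$ for which $K_\filt$ is a weak $P$-set of $\ws$ homeomorphic to $X$. Moreover, no two distinct points of $K_\filt$ are isomorphic, and every filter extending $\filt$ is reversible.
\end{thm}
\begin{proof}
Take $\varphi$ and the sets $E_\sigma$ from Lemma \ref{matrix}. Each closed $G_\delta$-subset of $\ws$ is a countable intersection of clopen sets, so we can list these subsets as $\{Z_\alpha:\alpha<\cont\}$. Say that $\sigma\in\Sigma$ \emph{avoids} $J\subset2^\omega$ if $J\cap\dom\sigma=\emptyset$. For $\alpha\leq\cont$ we define decreasing closed sets $K_\alpha\subset R$ and increasing sets $J_\alpha\subset2^\omega$ such that
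\begin{equation}\label{inv}
\varphi[K_\alpha\cap E_\sigma]=X\quad\text{whenever $\sigma$ avoids $J_\alpha$.}
\end{equation}

Start with $K_0=R$ and $J_0=\emptyset$, so that \eqref{inv} is Lemma \ref{matrix}(a). At a limit stage, intersect the earlier closed sets and take the union of the earlier sets $J_\alpha$; Lemma \ref{compact} preserves \eqref{inv}. A successor step will add only finitely many points to $J_\alpha$, so $|J_\alpha|<\cont$ for all $\alpha<\cont$. The step from $\alpha$ to $\alpha+1$ is as follows.
\medskip

\noindent{\it Case 1:} $\varphi[K_\alpha\cap E_\sigma\cap Z_\alpha]\neq X$ for some $\sigma$ that avoids $J_\alpha$. Fix such a $\sigma$ and put
$$
K_{\alpha+1}=K_\alpha\cap E_\sigma,\qquad J_{\alpha+1}=J_\alpha\cup\dom\sigma .
$$
If $\tau$ avoids $J_{\alpha+1}$, then $\sigma\cup\tau$ belongs to $\Sigma$ and avoids $J_\alpha$, and $K_{\alpha+1}\cap E_\tau=K_\alpha\cap E_{\sigma\cup\tau}$. So \eqref{inv} is preserved.
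\medskip

\noindent{\it Case 2:} There is no such $\sigma$. Choose $i\in2^\omega\setminus J_\alpha$, take the sets $V_r$ that Lemma \ref{matrix}(b) gives for $i$ and $Z_\alpha$, and put
$$
K_{\alpha+1}=K_\alpha\cap\bigcap_{r\in2^\omega}V_r,\qquad J_{\alpha+1}=J_\alpha\cup\{i\}.
$$
If $\tau$ avoids $J_{\alpha+1}$ and $s\subset2^\omega$ is finite, then
$$
K_\alpha\cap E_\tau\cap\bigcap_{r\in s}V_r\ \supset\ K_\alpha\cap E_{\tau\cup\{\pair{i,s}\}}\cap Z_\alpha .
$$
The right side maps onto $X$ because we are not in Case 1. By Lemma \ref{compact}, \eqref{inv} is preserved.
\medskip

Let $K=K_\cont$. Taking $\sigma=\emptyset$ in \eqref{inv} gives $\varphi[K]=X$.
\medskip

\noindent{\it Claim.} If $L\subset K$ is closed, $\varphi[L]=X$ and $D\subset\ws\setminus L$ is countable, then $K\cap\overline{D}=\emptyset$.
\medskip

For each point of $D$ choose a clopen neighborhood of $L$ that misses it. The intersection of these neighborhoods is some $Z_\alpha$, and $L\subset Z_\alpha\subset\ws\setminus D$. The set $K_{\alpha+1}\cap Z_\alpha$ contains $L$ and so maps onto $X$, which rules out Case 1 at step $\alpha$. Consider the sets $V_r$ used in Case 2 at that step. Each point of $D$ lies in $V_r$ for only finitely many $r$, and $2^\omega$ is uncountable, so some $V_r$ misses $D$. This $V_r$ is a clopen set containing $K$, and the Claim follows.
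\medskip

With $L=K$, the Claim says that $K$ is a weak $P$-set of $\ws$. With $D$ a singleton, it says that a closed $L\subset K$ that maps onto $X$ omits no point of $K$. So $\varphi{\restriction}K$ is irreducible, and by Lemma \ref{gleason} it is a homeomorphism onto $X$. Since $\varphi$ factors through $\pi^\ast$, the map $\pi^\ast$ is one-to-one on $K$ as well. As $K\subset R$, Proposition \ref{section} applied to $\filt=\bigcap K$ finishes the proof.
\end{proof}

\end{document}
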